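\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\un}[1]{\langle #1\rangle}
\newcommand{\totau}{\to_\tau}
\newcommand{\silent}{\twoheadrightarrow_\tau}
\newcommand{\ev}[1]{#1\silent #1'\to_{(\alpha)}#1''}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ThP}{\mathrm{Th}_{\mathrm P}}
\newcommand{\B}{\mathcal B}
\newcommand{\dbis}{\mathrel{\underline{\rightarrow}_{db}}}
\newcommand{\dapt}{\mathrel{\underline{\#\!{>}}_{db}}}

\begin{document}

\title[Positive Hennessy-Milner Logic, One Negation at a Time]
      {Positive Hennessy-Milner Logic,\\ One Negation at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Geuvers and Golov introduced a positive fragment (PHMLU) of Hennessy-Milner
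  Logic with Until (HMLU). Their main technical result is a normal form
  theorem: the Boolean closure of PHMLU expresses all of HMLU, and PHMLU itself
  expresses all positive formulas. We derive this theorem from a single
  three-term equivalence, which removes one negation from the left of an until.
  The equivalence is verified by cutting a path once, at the first state where
  the negated formula fails. We also prove their directed Hennessy-Milner
  theorem for branching bisimulation, without a derivation system for
  apartness.
\end{abstract}

\maketitle

\noindent
Branching bisimulation~\cite{GW} compares the states of a labelled transition
system while hiding silent steps. Its logical counterpart is Hennessy-Milner
Logic with Until (HMLU), due to De Nicola and Vaandrager~\cite{DV}. The modality
$\delta\un\alpha\psi$ of this logic asks for a silent path on which the
\emph{guard} $\delta$ holds throughout, followed by an $\alpha$-step to a state
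satisfying $\psi$.

A condition on a whole path is awkward in proofs. Geuvers and Golov~\cite{GG}
therefore isolated a positive fragment, PHMLU, whose guards need only be checked
at the end of the silent path. Inclusion of PHMLU theories then matches a
directed form of branching bisimulation. The hard part of their work is to show
that nothing has been lost: Boolean combinations of PHMLU formulas express all
of HMLU. Their proof puts the guard in disjunctive normal form, records the
sequence of disjuncts that a path visits, translates such sequences into nested
modalities, and shows that repetitions can be removed from them.

In this paper we show that these steps can be avoided by looking at one negation
at a time. Along a silent path, a negated PHMLU formula $\neg q$ can only change
from false to true. Before the change we may replace it by $\bot$ in the guard
$\delta$, and afterwards by $\top$. Calling the resulting guards $\delta_\bot$
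and $\delta_\top$, we get
\begin{equation}\label{eq.cut}
  \delta\un\alpha\psi\;\equiv\;
  (\delta_\bot\un\alpha\psi)\vee\rho\vee(\delta_\bot\un\tau\rho),
  \qquad\text{where }\rho:=\neg q\wedge(\delta_\top\un\alpha\psi).
\end{equation}
The three disjuncts cover the paths on which $\neg q$ holds never, from the
start, or from some later state on. Both new guards have fewer negations than
$\delta$, so the theorem follows by induction.

Section~\ref{sec.logic} recalls the logics and proves the normal form theorem
\cite[Theorem~2.14]{GG}, for arbitrary transition systems.
Section~\ref{sec.directed} proves the directed Hennessy-Milner theorem
\cite[Theorem~2.24]{GG} and recovers the undirected one from it. The definitions
are those of~\cite{GG}, but no result from that paper or any other is assumed.
Earlier proofs are compared with ours in Section~\ref{sec.related}.

\section{Hennessy-Milner Logic with Until}\label{sec.logic}

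A \emph{labelled transition system with silent steps} (LTS) has a set of states,
a set $A$ of actions, a silent action $\tau\notin A$, and a binary relation
$\to_\alpha$ on states for each $\alpha\in A\cup\{\tau\}$. We write $\silent$
for the reflexive transitive closure of $\totau$. The notation
$s\to_{(\alpha)}t$ means that $s\to_\alpha t$, or that $\alpha=\tau$ and $s=t$.

\begin{defi}
  The HMLU formulas are generated by
  \[
    \varphi::=\top\mid\neg\varphi\mid\varphi_1\wedge\varphi_2
      \mid\varphi_1\un\alpha\varphi_2 ,
  \]
  with $\bot:=\neg\top$ and
  $\varphi_1\vee\varphi_2:=\neg(\neg\varphi_1\wedge\neg\varphi_2)$. The Boolean
  connectives have their classical meaning. We put
  $s\vDash\delta\un\alpha\psi$ if there is a \emph{witness}, that is, a path
  \[
    s=s_0\totau\cdots\totau s_n\to_{(\alpha)}u\qquad(n\ge0)
  \]
  with $s_i\vDash\delta$ for all $0\le i\le n$ and $u\vDash\psi$. The set of
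  HMLU formulas true in $s$ is $\Th(s)$.
\end{defi}

Entailment and equivalence ($\equiv$) refer to all states of all LTSs. By
definition, the modality is monotone in both arguments, so it respects
equivalence, and it distributes over finite disjunctions on the right.
Concatenating two witnesses shows that
\begin{equation}\label{eq.concat}
  \delta\un\tau(\delta\un\alpha\psi)\quad\text{entails}\quad
  \delta\un\alpha\psi.
\end{equation}

\subsection{Positive formulas}

\begin{defi}
  The formula $\top$ is both \emph{positive} and \emph{negative}. A conjunction
  is positive (negative) if both conjuncts are. The formula $\neg\varphi$ is
  positive (negative) if $\varphi$ is negative (positive). The formula
  $\delta\un\alpha\psi$ is positive if $\delta$ is, and it is never negative.
\end{defi}

\begin{defi}
  The PHMLU formulas are the HMLU formulas generated by
  \[
    p,q,r::=\top\mid\bot\mid p\wedge q\mid p\vee q
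      \mid p\un\alpha(q\wedge\neg r).
  \]
  We reserve the letters $p,q,r$ for them. The set of PHMLU formulas true in $s$
  is $\ThP(s)$.
\end{defi}

Each clause of this grammar preserves positivity, so all PHMLU formulas are
positive. We need just one property of positive formulas. It is
\cite[Lemma~2.9]{GG}, and we include its proof.

\begin{lem}\label{lem.back}
  Let $s\silent t$. A positive formula true in $t$ is true in $s$, and a
  negative formula true in $s$ is true in $t$.
\end{lem}

\begin{proof}
  It suffices to treat one step $s\totau t$. We prove both claims together, by
  induction on the formula. The cases $\top$ and $\wedge$ are clear, and
  negation exchanges the claims by contraposition. If $\delta\un\alpha\psi$ is
  positive and has a witness from $t$, then $t\vDash\delta$. Hence
  $s\vDash\delta$ by induction, and we can put $s$ in front of the witness.
\end{proof}

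\subsection{The normal form theorem}

Let $\B$ be the set of HMLU formulas that are equivalent to a Boolean
combination of PHMLU formulas. Our aim is to show that $\B$ contains every
formula. Guards from PHMLU cause no trouble.

\begin{lem}\label{lem.base}
  Each $\psi\in\B$ is equivalent to a finite disjunction
  $\bigvee_j(q_j\wedge\neg r_j)$. Hence $p\un\alpha\psi$ is equivalent to a
  PHMLU formula, for every PHMLU formula $p$ and every $\alpha$.
\end{lem}

\begin{proof}
  Take a disjunctive normal form. Let $q_j$ be the conjunction of the PHMLU
  formulas that occur unnegated in its $j$th disjunct, and $r_j$ the disjunction
  of those that occur negated. Then
  $p\un\alpha\psi\equiv\bigvee_j\bigl(p\un\alpha(q_j\wedge\neg r_j)\bigr)$.
\end{proof}

By De Morgan's laws, each member of $\B$ is equivalent to an expression of the
grammar
\begin{equation}\label{eq.guards}
  \delta::=p\mid\neg q\mid\delta_1\wedge\delta_2\mid\delta_1\vee\delta_2 .
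\end{equation}
We view such an expression as a tree with \emph{plain leaves} $p$ and
\emph{negated leaves} $\neg q$, and we never look inside a leaf.

\begin{lem}[Cutting lemma]\label{lem.cut}
  Let $\delta$ be as in \eqref{eq.guards}. Choose one negated leaf $\neg q$, and
  let $\delta_\bot$ and $\delta_\top$ result from replacing it by the plain leaf
  $\bot$ and $\top$, respectively. Then \eqref{eq.cut} holds for all $\alpha$
  and $\psi$.
\end{lem}

\begin{proof}
  The guard $\delta$ agrees with $\delta_\bot$ in states where $q$ holds, and
  with $\delta_\top$ in states where $q$ fails. If $q$ fails in a state, then by
  Lemma~\ref{lem.back} it fails along every silent path from that state.
  Therefore
  \begin{equation}\label{eq.rho}
    \rho\;\equiv\;\neg q\wedge(\delta\un\alpha\psi).
  \end{equation}

  $\Leftarrow$: Since $\wedge$ and $\vee$ are monotone, $\delta_\bot$ entails
  $\delta$. By \eqref{eq.rho}, $\rho$ entails $\delta\un\alpha\psi$. So each of
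  the three disjuncts entails $\delta\un\alpha\psi$, the last one by
  \eqref{eq.concat}.

  $\Rightarrow$: Let $s_0\totau\cdots\totau s_n\to_{(\alpha)}u$ be a witness for
  $\delta\un\alpha\psi$. If $q$ holds in every $s_i$, this is also a witness for
  $\delta_\bot\un\alpha\psi$. Otherwise, let $k$ be least with
  $s_k\nvDash q$. The part of the path from $s_k$ on is still a witness for
  $\delta\un\alpha\psi$, so $s_k\vDash\rho$ by \eqref{eq.rho}. If $k=0$, we are
  done. If $k>0$, then $s_0,\dots,s_{k-1}$ satisfy $\delta_\bot$, so
  $s_0\vDash\delta_\bot\un\tau\rho$.
\end{proof}

\begin{thm}[Normal form]\label{thm.nf}
  For each HMLU formula $\varphi$ there are finitely many PHMLU formulas
  $q_j,r_j$ with $\varphi\equiv\bigvee_j(q_j\wedge\neg r_j)$. If $\varphi$ is
  positive, it is equivalent to a single PHMLU formula.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem.base}, the first claim says that $\B$ contains every
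  formula. Clearly $\B$ contains $\top$ and is closed under $\neg$ and $\wedge$.
  It remains to show, for each $\delta$ as in \eqref{eq.guards}, that
  \[
    \delta\un\alpha\psi\in\B\qquad\text{for all $\alpha$ and all $\psi\in\B$.}
  \]
  We use induction on the number of negated leaves of $\delta$. If there are
  none, then $\delta$ is a PHMLU formula and Lemma~\ref{lem.base} applies.
  Otherwise we use Lemma~\ref{lem.cut}. The induction hypothesis for
  $\delta_\top$ gives $\rho\in\B$. The induction hypothesis for $\delta_\bot$
  then gives $\delta_\bot\un\alpha\psi\in\B$ and $\delta_\bot\un\tau\rho\in\B$.
  So $\delta\un\alpha\psi\in\B$ by \eqref{eq.cut}.

  If $\varphi$ is positive, then $\varphi\equiv\top\un\tau\varphi$: use the
  witness without steps in one direction and Lemma~\ref{lem.back} in the other.
  As $\varphi\in\B$, Lemma~\ref{lem.base} turns $\top\un\tau\varphi$ into a
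  PHMLU formula.
\end{proof}

\begin{exa}\label{exa.cut}
  For $\delta=p\vee\neg q$ we have $\delta_\bot\equiv p$ and
  $\delta_\top\equiv\top$, so $\delta\un\alpha\psi$ is equivalent to
  \[
    (p\un\alpha\psi)\;\vee\;\bigl(\neg q\wedge(\top\un\alpha\psi)\bigr)
    \;\vee\;\bigl(p\un\tau(\neg q\wedge(\top\un\alpha\psi))\bigr).
  \]
  For $\delta=p\wedge\neg q$ we have $\delta_\bot\equiv\bot$. Only the middle
  disjunct survives, and
  $\delta\un\alpha\psi\equiv\neg q\wedge(p\un\alpha\psi)$.
\end{exa}

\begin{cor}\label{cor.theories}
  The conditions $\Th(s)=\Th(t)$ and $\ThP(s)=\ThP(t)$ are equivalent.
\end{cor}

\begin{proof}
  PHMLU is a fragment of HMLU, and by Theorem~\ref{thm.nf} the truth values of
  its formulas determine those of all others.
\end{proof}

\section{Directed Branching Bisimulation and Apartness}\label{sec.directed}

An \emph{eventual $\alpha$-step} of $s$ is a pair $(s',s'')$ with $\ev s$. By
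Lemma~\ref{lem.back}, a PHMLU guard that holds at the end of a silent path holds
all along it. Thus
\begin{equation}\label{eq.ends}
  s\vDash p\un\alpha\psi\quad\iff\quad
  s'\vDash p\text{ and }s''\vDash\psi\text{ for some }\ev s.
\end{equation}
An LTS is \emph{image-finite} if each state has finitely many successors under
$\silent$, and finitely many under $\to_a$ for each $a\in A$. Each state then
has finitely many eventual $\alpha$-steps, for each $\alpha$.

\begin{defi}
  Call $R$ a \emph{directed branching bisimulation} if, whenever $R(s,t)$, each
  $\ev s$ is matched by some $\ev t$ with $R(s',t')$, $R(s'',t'')$ and
  $R(t'',s'')$. Call $Q$ a \emph{directed branching apartness} if it is closed
  under the rule
  \[
    \frac{\begin{array}{c}\ev s\\
      \forall t',t''.\ \ev t\implies Q(s',t')\vee Q(s'',t'')\vee Q(t'',s'')
      \end{array}}{Q(s,t)}.
  \]
  We write $\dbis$ for the union of all such $R$, and $\dapt$ for the
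  intersection of all such $Q$.
\end{defi}

The rule for $Q$ is the contrapositive of the bisimulation condition for the
complement of $Q$. So $\dapt$ is the complement of $\dbis$, and the two
statements in the next theorem say the same thing.

\begin{thm}[Directed Hennessy-Milner theorem]\label{thm.hm}
  Let $s,t$ be states of an image-finite LTS. Then $s\dbis t$ if and only if
  $\ThP(s)\subseteq\ThP(t)$. Also, $s\dapt t$ if and only if some PHMLU formula
  is true in $s$ and false in $t$.
\end{thm}

\begin{proof}
  Write $s\preceq t$ for $\ThP(s)\subseteq\ThP(t)$.

  $\Rightarrow$: Let $R$ be a directed branching bisimulation. We show, by
  induction on PHMLU formulas, that truth passes from $s$ to $t$ whenever
  $R(s,t)$. The cases $\top,\bot,\wedge,\vee$ are clear. If
  $s\vDash p\un\alpha(q\wedge\neg r)$, take $\ev s$ with $s'\vDash p$,
  $s''\vDash q$ and $s''\nvDash r$, and match it by $\ev t$. The induction
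  hypothesis, applied to $R(s',t')$, $R(s'',t'')$ and $R(t'',s'')$, gives
  $t'\vDash p$, $t''\vDash q$ and $t''\nvDash r$. Now use \eqref{eq.ends}.

  $\Leftarrow$: We show that $\preceq$ is a directed branching bisimulation. Let
  $s\preceq t$ and $\ev s$. Consider the finite set consisting of $s'$, $s''$
  and the states in the eventual $\alpha$-steps of $t$. For all $x,y$ in this
  set with $x\not\preceq y$, choose a formula in $\ThP(x)\setminus\ThP(y)$. Let
  $F$ be the finite set of chosen formulas, and put
  \[
    p:=\bigwedge\bigl(F\cap\ThP(s')\bigr),\quad
    q:=\bigwedge\bigl(F\cap\ThP(s'')\bigr),\quad
    r:=\bigvee\bigl(F\setminus\ThP(s'')\bigr).
  \]
  By \eqref{eq.ends}, $p\un\alpha(q\wedge\neg r)$ holds in $s$, and hence in
  $t$. So there is $\ev t$ such that every member of $F$ true in $s'$ is true in
  $t'$, and $s''$ and $t''$ agree on $F$. By the choice of $F$, this means that
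  $s'\preceq t'$, $s''\preceq t''$ and $t''\preceq s''$.
\end{proof}

Recall that a \emph{branching bisimulation} is a symmetric relation $R$ such
that, whenever $R(s,t)$, each step $s\to_\alpha s'$ is matched by some $\ev t$
with $R(s,t')$ and $R(s',t'')$. The two theorems together give back the theorem
of De Nicola and Vaandrager~\cite{DV}.

\begin{cor}
  Two states $s,t$ of an image-finite LTS are related by a branching
  bisimulation if and only if $\Th(s)=\Th(t)$.
\end{cor}

\begin{proof}
  By Corollary~\ref{cor.theories} we may replace $\Th$ by $\ThP$. A branching
  bisimulation $R$ is also a directed one. Indeed, given $R(s,t)$ and $\ev s$,
  matching the silent steps one by one gives $t\silent u$ with $R(s',u)$. We
  then match the last step from $u$, or stay in $u$ if no step is taken, and use
  symmetry. So Theorem~\ref{thm.hm} gives both inclusions of theories.

  Conversely, let $\ThP(s)=\ThP(t)$ and $s\to_\alpha s'$. Since $\preceq$ is a
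  directed branching bisimulation, there is $\ev t$ with $s\preceq t'$ and
  $\ThP(s')=\ThP(t'')$. By Lemma~\ref{lem.back} we also have
  $t'\preceq t\preceq s$. So equality of PHMLU theories is a branching
  bisimulation.
\end{proof}

\section{Related Work}\label{sec.related}

The logic PHMLU, the directed relations, and the statements of
Theorems~\ref{thm.nf} and~\ref{thm.hm} and Corollary~\ref{cor.theories} are due
to Geuvers and Golov~\cite{GG}. Their proof of the normal form theorem also uses
Lemma~\ref{lem.back} and the distribution in Lemma~\ref{lem.base}. The
difference lies in the treatment of the guard. In \cite[Appendix~A]{GG} this
takes two recursively defined translations of sequences of formulas and five
lemmas, and it ends in a disjunction over all non-repeating sequences of
disjuncts of the guard. Lemma~\ref{lem.cut} replaces all of this. One of those
five lemmas is its special case $\delta=p\wedge\neg q$, seen in
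Example~\ref{exa.cut}.

Laroussinie, Pinchinat and Schnoebelen~\cite{LPS} had earlier proved the closely
related fact that the until modality adds no expressive power to the logic with
the just-before modality of van Glabbeek~\cite{Gla}. Van Glabbeek, Luttik and
Tr\v{c}ka \cite[Section~6]{GLT} give a proof in the presence of divergence,
which Geuvers and Golov describe as very similar to their own. The use of
formulas that are preserved forwards or backwards along silent steps comes from
this line of work. As we recall it, that argument also puts the guard in
disjunctive normal form and uses the fact that each disjunct holds on an
interval of a silent path. It proceeds by induction on the number of disjuncts,
with an equivalence that branches over all of them and a separate equivalence
for a single disjunct. Our induction counts negations instead. It has one
equivalence with three terms, and it neither assigns disjuncts to states nor has
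to deal with a path that returns to an earlier disjunct.

Substituting $\bot$ and $\top$ for a subformula is the Boole-Shannon expansion.
Replacing a subformula by a constant once its value has settled is also a known
device in linear temporal logic; see, for example, the normalization rules of
Esparza, Rubio and Sickert~\cite{ERS}. Our contribution is the observation that
this device, in the form \eqref{eq.cut}, suffices for Theorem~\ref{thm.nf}.

The proof of Theorem~\ref{thm.hm} follows the classical method of Hennessy and
Milner~\cite{HM}. The proof in~\cite{GG}, which builds on the apartness of
Geuvers and Jacobs~\cite{GJ}, is already short and uses a formula of the same
shape. Here we save only the characterization of apartness by derivations and
the induction over them.

\section{Conclusion}

We have proved the normal form theorem of Geuvers and Golov by removing the
negations from a guard one by one, cutting a path once for each. The proof is
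effective and puts no finiteness condition on the transition system. It is not
designed to produce small formulas, since each use of \eqref{eq.cut} copies both
arguments of the modality, and we make no claim about the size of the normal
form.

\end{document}
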